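# An asymptotic formula for the proportion of odd descent set statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebikin, Ehrenborg, Pylyavskyy and Readdy proved that the proportion $\rho(n)$ of descent classes of $\mathfrak S_n$ having odd size depends only on the number $k$ of ones in the binary expansion of $n$. We determine this dependence asymptotically:
$$\frac12-\rho(n)\sim\binom{2\lceil k/2\rceil}{\lceil k/2\rceil}\,2^{\,2-2^{\lfloor k/2\rfloor}-2^{\lceil k/2\rceil}}\qquad(k\to\infty).$$
In particular, $t+1$ divides the descent set polynomial for only finitely many values of $k$. We prove the corresponding formula modulo every prime $p$ when $n$ is a sum of distinct powers of $p$.

## 1. Introduction

For $S\subseteq[n-1]$, let $\beta_n(S)$ be the number of permutations of $[n]$ with descent set $S$. Let $\rho(n)$ be the proportion of sets $S$ for which $\beta_n(S)$ is odd. The descent set polynomial $Q_n(t)=\sum_S t^{\beta_n(S)}$ satisfies $Q_n(-1)=2^n(\frac12-\rho(n))$.

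### Previous results

The main theorem of Chebikin, Ehrenborg, Pylyavskyy and Readdy [2, Theorem 2.1] says that $\rho(n)$ depends only on the number $k$ of ones in the binary expansion of $n$. For $k=1,\dots,5$ they found the values
$$1,\quad \tfrac12,\quad \tfrac12,\quad \tfrac{29}{64},\quad \tfrac{3991}{8192}.$$
Ehrenborg and Fox [3] expressed $\beta_n(S)$ modulo 2 as an Euler characteristic and found many cyclotomic factors of $Q_n$ for $k\le3$. They noted that $\rho(n)$ is unknown for $k\ge6$.

Huang [5] extended the reduction to all primes $p$. He evaluated the distribution of $\beta_n(S)$ modulo $p$ in several cases, including sums of at most four distinct powers of $p$, and suggested studying its probabilistic features.

To my knowledge, it was not known whether $\rho(n)$ converges as $k\to\infty$, nor whether $\rho(n)\ne\frac12$ for any $k\geq 6$.

### New results

Logarithms are to base 2. Put
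$$R=2^{\lfloor k/2\rfloor}+2^{\lceil k/2\rceil},\qquad
\delta_k=\binom{2\lceil k/2\rceil}{\lceil k/2\rceil}2^{2-R},\qquad
\varepsilon_k=\exp\!\big(-2^{k/4-2(\log k)^3}\big).$$

**Theorem 1.** If $n$ has $k$ ones in its binary expansion, then, as $k\to\infty$,
$$\rho(n)=\tfrac12-\delta_k\,(1+O(\varepsilon_k)).$$

**Corollary 2.** There is a constant $k_0$ such that $\rho(n)<\frac12$, and hence $\Phi_2\nmid Q_n$, whenever $n$ has at least $k_0$ binary ones. Thus $\Phi_2\mid Q_n$ for only $O((\log X)^{k_0-1})$ integers $n\le X$.

The proof gives a large $k_0$, which I have not computed. It does not decide whether one can take $k_0=4$.

Theorem 1 is the case $p=2$ of the following result.

**Theorem 3.** Fix a prime $p$. Let $n$ be a sum of $k$ distinct powers of $p$, and let $S\subseteq[n-1]$ be uniformly random. As $k\to\infty$,
$$\mathbb P\big(\beta_n(S)\equiv c \bmod p\big)=
\begin{cases}
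\frac1p+\frac{2(p-1)}p\,\delta_k(1+O(\varepsilon_k)),& c\equiv0,\\[3pt]
\frac1p-\frac2p\,\delta_k(1+O(\varepsilon_k)),& c\not\equiv0.
\end{cases}$$

The problem reduces to a character sum over random subposets of the Boolean lattice (Section 2). The main term comes from explicit configurations that are extremal for an uncertainty inequality (Section 3). We prove a cancellation estimate in Section 4 and apply it near these configurations in Section 5. An encoding argument shows that everything else is negligible (Sections 6 and 7).

### Tools

Besides Hoeffding's inequality and König's theorem, we use three published results.

* **Lehman–Ron theorem** ([8]; see also [1, Theorem 1.1]). Let $A_1,\dots,A_N$ be distinct $a$-sets and $B_1,\dots,B_N$ distinct $b$-sets, with $A_i\subseteq B_i$. Then there are $N$ pairwise disjoint saturated chains, each starting at some $A_i$ and ending at some $B_{i'}$.
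* **Janson's form of Hoeffding's inequality** [6]. Suppose that $N$ indicator variables can be split into at most $\Delta$ classes, each consisting of mutually independent variables. Their sum $Y$ satisfies $\mathbb P(Y\le \mathbb EY-\lambda)\le\exp(-2\lambda^2/(\Delta N))$ for $\lambda>0$.
* **Edge-isoperimetric inequality** [4]. A set of $N\geq1$ vertices of a hypercube spans at most $\frac12N\log N$ edges.

## 2. Reduction to a random subposet

Throughout, $p$ is fixed and $k$ is sufficiently large. Implied constants depend only on $p$. Put
$$L=2^{(\log k)^3},\qquad \eta=2^{-(\log k)^4},\qquad \ell=\lceil(\log k)^5\rceil,\qquad K=L^2\,2^{k/2}.$$
Each of $k,\ L,\ 1/\eta,\ 2^\ell,\ e^{k^{0.2}}$ is eventually smaller than any fixed positive power of the next. Also $2\cdot2^{k/2}\le R\le\frac3{\sqrt2}2^{k/2}$.

For a family $\mathcal F\subseteq2^{[k]}$, let $\mu(\mathcal F)=2^{-k}|\mathcal F|$, and let ${\uparrow}\mathcal F$ be the family of all supersets of its members. A *down-set* is a family closed under taking subsets. A set $A$ is *low* if $|A|<0.45k$, *high* if $|A|>0.55k$, and *middle* otherwise. *Level $j$* consists of the $j$-sets.

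Let $x_A\in\{0,1\}$, for $\varnothing\ne A\subsetneq[k]$, be independent uniform bits. Define
$$f=\sum_{m\ge0}\ \sum_{\varnothing\subsetneq A_1\subsetneq\dots\subsetneq A_m\subsetneq[k]}(-1)^m x_{A_1}\cdots x_{A_m}\ \in\mathbb F_p .$$

**Theorem 4.** For every nontrivial additive character $\chi$ of $\mathbb F_p$,
$$\mathbb E\,\chi(f)=2\delta_k(1+O(\varepsilon_k)).$$

*Deduction of Theorem 3.* The reduction is that of [2, 3, 5]. Write $n=\sum_{i=1}^kp^{r_i}$ and $n_A=\sum_{i\in A}p^{r_i}$. The numbers $n_A$ are distinct.

By MacMahon's formula, $\beta_n(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_n(T)$, where $\alpha_n(T)$ is the multinomial coefficient of the composition of $n$ with partial sums $T$. We have
$$\Big(\sum_jw_j\Big)^n\equiv\prod_{i=1}^k\sum_jw_j^{p^{r_i}}\pmod p.$$
Hence $\alpha_n(T)\equiv1$ if $T=\{n_{A_1},\dots,n_{A_m}\}$ for a chain $A_1\subsetneq\dots\subsetneq A_m$, and $\alpha_n(T)\equiv0$ otherwise. Letting $x_A$ indicate whether $n_A\in S$, we get $\beta_n(S)\equiv(-1)^{|S|}f$.

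For $p=2$ the sign is irrelevant. For odd $p$ we have $n-1>2^k-2$, so the sign is uniform and independent of $x$. In both cases $\mathbb E\chi(\beta_n(S))=\operatorname{Re}\mathbb E\chi(f)$. Fourier inversion gives Theorem 3. ∎

The rest of the paper proves Theorem 4.

For $B\neq\varnothing$, define $u(B)$ like $f$, using the chains strictly between $\varnothing$ and $B$. For $B\ne[k]$, define $v(B)$ using the chains strictly between $B$ and $[k]$. Set $u(\varnothing)=v([k])=1$, and let $U,V$ be the supports of $u,v$. Note that $f=u([k])$.

The *dual configuration* $x^*_A=x_{[k]\setminus A}$ has the same law as $x$ and the same value of $f$. Its function $u$ is $A\mapsto v([k]\setminus A)$.

With the convention $x_{[k]}=0$, define
$$g(\varnothing)=h(\varnothing)=1,\qquad g(A)=-x_Au(A),\quad h(A)=(1-x_A)u(A)\quad(A\ne\varnothing).$$
Sorting chains by their largest member gives, for $B\ne\varnothing$,
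$$u(B)=\sum_{A\subsetneq B}g(A),\qquad h(B)=\sum_{A\subseteq B}g(A).\tag{1}$$
The supports $G,H$ of $g,h$ satisfy $G\cup H=U$ and $G\cap H=\{\varnothing\}$. For nonempty $A\in U$, we have $x_A=1$ exactly when $A\in G$.

## 3. Uncertainty inequalities

Call any two functions $g,h:2^{[k]}\to\mathbb F_p$ a *pair* if $h(B)=\sum_{A\subseteq B}g(A)$ for all $B$. We denote supports by the corresponding capital letters, so $H\subseteq{\uparrow}G$. By Möbius inversion, $\big((-1)^{|\cdot|}h,(-1)^{|\cdot|}g\big)$ is also a pair. Thus the roles of $G$ and $H$ are symmetric.

The next lemma is the standard maximal-monomial argument for multilinear polynomials. For the whole cube over $\mathbb F_2$, with $g(\varnothing)=1$, inequality (2) is essentially the bound of Karpinski and Luby [7].

**Lemma 5.** For any pair, every $B\in{\uparrow}G$ is a union $A\cup A'$ with $A\in G$ and $A'\in H$. Hence every down-set $\mathcal D$ satisfies
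$$|\mathcal D\cap{\uparrow}G|\le|G\cap\mathcal D|\cdot|H\cap\mathcal D|.\tag{2}$$

*Proof.* Let $A$ be maximal in $G\cap2^B$. Then
$$\sum_{B\setminus A\subseteq A'\subseteq B}(-1)^{|B\setminus A'|}h(A')=\sum_{A\subseteq C\subseteq B}g(C)=g(A)\ne0,$$
so some $A'$ in the first sum lies in $H$. ∎

Write $\sigma(\mathcal D)=|G\cap\mathcal D|+|H\cap\mathcal D|$. If $g(\varnothing)\ne0$, then (2) gives
$$\sigma(\mathcal D)\ge2\sqrt{|\mathcal D|}\ge0.94\,R\sqrt{\mu(\mathcal D)}.\tag{3}$$

For odd $k$ and $\mu(\mathcal D)$ near 1 we need a sharper bound. Given a pair and $i\in[k]$, define two pairs on the ground set $[k]\setminus\{i\}$. The pair $(g^0,h^0)$ is the restriction of $(g,h)$, and
$$g^1(A)=g(A)+g(A\cup\{i\}),\qquad h^1(A)=h(A\cup\{i\}).$$
On this ground set define the down-sets $\mathcal D^0=\{A:A\in\mathcal D\}$ and $\mathcal D^1=\{A:A\cup\{i\}\in\mathcal D\}$. If $A\in G^1\cap\mathcal D^1$, then $A$ or $A\cup\{i\}$ lies in $G\cap\mathcal D$. Therefore
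$$|G^1\cap\mathcal D^1|\le|G\cap\mathcal D|.\tag{4}$$

**Lemma 6.** For any pair with $g(\varnothing)\ne0$ and any down-set $\mathcal D$, we have $\sigma(\mathcal D)\ge R\mu(\mathcal D)$. Moreover, if $\{i\}\in H$, then
$$\sigma(\mathcal D)\ge R\mu(\mathcal D)+\tfrac12\,\#\{A\in G\cap\mathcal D:i\in A\}.$$
The same holds with $G$ and $H$ interchanged.

*Proof.* Fix $c\in\{0,1\}$. We prove by induction on $k\ge0$ that, for all integers $a,b$ with $a+b=k+c$,
$$2^a|G\cap\mathcal D|+2^b|H\cap\mathcal D|\ge(2+c)|\mathcal D|.$$
For $k=0$ this follows from $2^a+2^b\ge2+c$.

For $k\ge1$, take any $i\in[k]$. Since $h(\{i\})-g(\{i\})=g(\varnothing)\ne0$, we may assume by symmetry that $\{i\}\in H$. Then $g^0(\varnothing)$ and $g^1(\varnothing)$ are both nonzero. Let $m_i$ be the number of members of $G\cap\mathcal D$ containing $i$. We have
$$|G^0\cap\mathcal D^0|=|G\cap\mathcal D|-m_i,\qquad |H^0\cap\mathcal D^0|+|H^1\cap\mathcal D^1|=|H\cap\mathcal D|.$$
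Apply the induction hypothesis with exponents $(a-1,b)$ to both smaller pairs. Adding the results and using (4) gives
$$2^a|G\cap\mathcal D|+2^b|H\cap\mathcal D|\ge(2+c)|\mathcal D|+2^{a-1}m_i.$$
This completes the induction. The lemma is the case $a=b=\lceil k/2\rceil$, in which $(2+c)2^{\lfloor k/2\rfloor}=R$. ∎

### The extremal configurations

From now on, $(g,h)$ is the pair attached to $x$. Call $I\subseteq[k]$ *balanced* if $|I|\in\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. There are $\binom{2\lceil k/2\rceil}{\lceil k/2\rceil}$ balanced sets.

For balanced $I$, put $J=[k]\setminus I$ and $W_I=2^I\cup2^J$. This down-set has $R-2$ nonempty members. Define the family of *defects*
$$F_I=\{\varnothing\ne A\subseteq I:x_A=0\}\cup\{\varnothing\ne A\subseteq J:x_A=1\}.$$
The functions $g_I(A)=(-1)^{|A|}\mathbf 1_{A\subseteq I}$ and $h_I(A)=\mathbf 1_{A\subseteq J}$ form a pair. Hence so do $g'=g-g_I$ and $h'=h-h_I$.

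**Lemma 7.** We have ${\uparrow}G'={\uparrow}F_I$, and every minimal defect lies in $U$. If $F_I=\varnothing$, then $f=0$.

*Proof.* Note that $g'(\varnothing)=0$. Suppose that $g'$ vanishes on all proper subsets of some $B\ne\varnothing$. By (1), $u(B)=h_I(B)-g_I(B)$. This is $\pm1$ if $B\in W_I$ and $0$ otherwise. Consequently
$$g'(B)=\begin{cases}(x_B-1)g_I(B),&B\subseteq I,\\ -x_B,&B\subseteq J,\\ 0,&B\notin W_I.\end{cases}$$
So for such $B$ we have $g'(B)\ne0$ exactly when $B\in F_I$.

It follows that every minimal member of $G'$ is a defect, and that every defect contains a member of $G'$. This proves the first claim. The formula for $u(B)$, applied to a minimal defect or to $B=[k]$, gives the other two. ∎

**Lemma 8 (stability).** Suppose that some down-set $\mathcal D$ has $\mu(\mathcal D)\ge1-102\eta$ and $\sigma(\mathcal D)\le(1+2\eta)R$. Then $I=\{i:x_{\{i\}}=1\}$ is balanced and $\mu({\uparrow}F_I)=O(k\eta)$.

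*Proof.* Let $J=[k]\setminus I$. For $i\in I$ we have $\{i\}\in G$, so Lemma 6 shows that only $O(\eta R)$ members of $H\cap\mathcal D$ contain $i$. That is, $|H^1\cap\mathcal D^1|=O(\eta R)$. Applying (2) to $(g^1,h^1)$ and using (4), we get
$$|\mathcal D^1\cap{\uparrow}H^1|\le|\mathcal D^1\cap{\uparrow}G^1|=O(\eta R^2)=O(\eta2^k).$$
Since $\mu(\mathcal D)=1-O(\eta)$, the family ${\uparrow}\{A\in H:i\in A\}$ has measure $O(\eta)$. Symmetrically, ${\uparrow}\{A\in G:i\in A\}$ has measure $O(\eta)$ for $i\in J$. Thus
$$\mathcal B={\uparrow}\big((H\setminus2^J)\cup(G\setminus2^I)\big)$$
has measure $O(k\eta)$.

The down-set $\mathcal C=\mathcal D\setminus\mathcal B$ has measure $1-o(1)$, and it satisfies $G\cap\mathcal C\subseteq2^I$ and $H\cap\mathcal C\subseteq2^J$. By (2), these two inclusions force
$$|G\cap\mathcal C|\ge(1-o(1))2^{|I|},\qquad |H\cap\mathcal C|\ge(1-o(1))2^{|J|}.$$
Hence $2^{|I|}+2^{|J|}\le(1+o(1))R$. An unbalanced $I$ would give $2^{|I|}+2^{|J|}\ge\frac54R$, so $I$ is balanced.

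A minimal defect lies in $U$ by Lemma 7. It therefore lies in $H\setminus2^J$ if it is a subset of $I$, and in $G\setminus2^I$ if it is a subset of $J$. So ${\uparrow}F_I\subseteq\mathcal B$. ∎

## 4. Large matchings force cancellation

Let $W$ be a down-set with $\varnothing\in W$ and $[k]\notin W$. In this section the variables indexed by $W$ have arbitrary fixed values, and the others are random.

For $1\le j\le k-1$, let $\kappa_j$ be the number of $j$-sets in $(U\cap V)\setminus W$. A chain meets level $j$ at most once. So $f$ is an affine function of the variables on level $j$, and the coefficient of $x_A$ is $-u(A)v(A)$. Put $\gamma=\max(\frac12,\cos(\pi/p))<1$. Since $|1+\chi(c)|/2\le\gamma$ for $c\ne0$, we get
$$\big|\mathbb E[\chi(f)\mid x_A,\ |A|\ne j]\big|\le\gamma^{\kappa_j}.\tag{5}$$

Let $\Gamma_j$ be the bipartite graph with left class $\{A\in U\setminus W:|A|\le j\}$, right class $\{B\in V:j\le|B|<k\}$, and an edge whenever $A\subseteq B$. A set lying in both classes counts as two vertices. Let $\nu_j$ be the maximum size of a matching in $\Gamma_j$.

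**Proposition 9.** For every $m>0$,
$$\mathbb E\big[\gamma^{\kappa_j}\mathbf 1_{\nu_j\ge m}\big]\le k^4e^{-m/L}.$$

*Proof.* If $\nu_j\ge m$, then for some $1\le a\le j\le b<k$ there is a matching of size $N=\lceil m/k^2\rceil$ between $a$-sets and $b$-sets. For fixed $a,b$, this event is determined by the variables on levels below $a$ or above $b$. Condition on values of those variables for which it occurs.

By the Lehman–Ron theorem, we can fix $N$ disjoint saturated chains $C_a\subset\dots\subset C_b$ with $C_a\in U\setminus W$ and $C_b\in V$. No set between $C_a$ and $C_b$ lies in $W$. We show that, with high probability, many of the sets $C_j$ lie in $U\cap V$.

*One chain.* Put $s=\lceil\log k\rceil$ and $d=3s$. For $a\le t\le j$, let
$$T_t=C_{\min(t+d,\,j)},\qquad s_t=\begin{cases}s,&a<t\le j-d,\\1,&\text{otherwise.}\end{cases}$$
Call the chain *good at $t$* if $U$ contains at least $s_t$ sets $A$ of size $t$ with $C_a\subseteq A\subseteq T_t$. This event is determined by the levels below $t$. Every chain is good at $a$, and a chain is good at $j$ exactly when $C_j\in U$.

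Condition on the levels below $t$, where $t<j$, and suppose that the chain is good at $t$. We claim that it is good at $t+1$ with probability at least $q_t=1-2^{-s_t}$.

Choose $s_t$ witnesses $A$. Each is contained in $|T_t|-t$ subsets of $T_t$ of size $t+1$. Call such a subset *private* to $A$ if it contains no other chosen witness. Two witnesses lie in at most one common $(t+1)$-set. So if $t\le j-d$, each witness has at least $2s$ private sets. If $t>j-d$, then $s_t=s_{t+1}=1$, and the single witness has at least one private set.

Fix all variables on level $t$ except those of the witnesses. By (1), changing $x_A$ changes $u$ by $\pm u(A)\ne0$ on every private set of $A$, and the other witnesses do not affect these values. So for at least one value of $x_A$, at least half of the private sets of $A$ lie in $U$. That value makes the chain good at $t+1$. The $s_t$ witness variables are independent, which proves the claim.

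*Many chains.* Given the lower levels, goodness at $t+1$ depends only on the variables of the $t$-subsets of $T_{t+1}$. These subsets are within Hamming distance $2d+2$ of $C_t$. The sets $C_t$ of different chains are distinct, so each chain shares such a variable with fewer than $\Delta=(k+1)^{4d+4}$ others. Greedy colouring splits the chains into at most $\Delta$ classes, within each of which the events are mutually independent.

Let $N_t$ be the number of chains good at $t$. Apply Janson's inequality with $\lambda=N_t/(2k)$. Since $q_t\ge\frac12$, we get
$$N_{t+1}\ge q_t(1-1/k)N_t,$$
except with conditional probability at most $\exp(-N_t/(2k^2\Delta))$.

For all but at most $d$ steps we have $q_t\ge1-1/k$. So, as long as no step fails,
$$N_t\ge2^{-d}(1-1/k)^{2k}N\ge2^{-d-4}N.$$

So far we have exposed only the levels $a,\dots,j-1$. Now take the chains with $C_j\in U$ and apply the dual argument to $v$, exposing the levels $b,b-1,\dots,j+1$. The two passes have at most $k$ steps in total. We conclude that $\kappa_j\ge2^{-2d-8}N$, except with probability at most
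$$k\exp\!\big(-N/(2^{2d+9}k^2\Delta)\big).$$
Since $2^{2d+9}k^4\Delta=2^{O((\log k)^2)}=o(L)$, the conditional expectation of $\gamma^{\kappa_j}$ is at most $(k+1)e^{-m/L}$. Summing over the at most $k^2$ choices of $(a,b)$ finishes the proof. ∎

## 5. The main term

For balanced $I$, let $\mathcal N_I$ be the event
$$\mu\big({\uparrow}\{A\in F_I:A\text{ is low}\}\big)\le\sqrt\eta.$$
It depends only on the variables of the low members of $W_I$. On $\mathcal N_I$ no singleton is a defect, so $I=\{i:x_{\{i\}}=1\}$. The events $\mathcal N_I$ are therefore disjoint.

**Proposition 10.** We have $\mathbb P(\mathcal N_I)\le2^{-0.9R}$ and
$$\mathbb E[\chi(f)\mathbf 1_{\mathcal N_I}]=2^{2-R}(1+O(\varepsilon_k)).$$

*Proof.* Write $W=W_I$. Specifying $F_I$ is the same as specifying $x$ on $W\setminus\{\varnothing\}$, so each value of $F_I$ has probability $2^{2-R}$. By Lemma 7, the value $F_I=\varnothing$ contributes exactly $2^{2-R}$.

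Condition on a nonempty value $F_I=F$ allowed by $\mathcal N_I$. Put
$$z=|{\uparrow}F|,\qquad y=|W\cap{\uparrow}F|.$$
A set containing a non-low defect meets $I$ or $J$ in at least $0.45k$ elements. Such sets have measure $e^{-\Omega(k)}$. Hence
$$2^{\lfloor k/2\rfloor}\le z\le2\sqrt\eta\,2^k.$$
Each member of $2^I\cap{\uparrow}F$ stays in ${\uparrow}F$ when any subset of $J$ is added to it. The same holds with $I$ and $J$ exchanged. Thus
$$|F|\le y\le z\,(2^{-|I|}+2^{-|J|})\le3z\,2^{-k/2}\le5\eta^{1/4}\sqrt z.\tag{6}$$
In particular, at most $2^{5k\eta^{1/4}\sqrt z}$ allowed families $F$ have a given value of $z$. There are therefore $2^{o(R)}$ allowed families in all, which gives the bound on $\mathbb P(\mathcal N_I)$.

Choose a level $1\le j\le k-1$ containing at least $z/(2k)$ members of ${\uparrow}F$. We bound $\nu_j$ from below for every value of the remaining variables.

By König's theorem, $\Gamma_j$ has a vertex cover with left part $X$ and right part $Y$, where $|X|+|Y|=\nu_j$. Let $C\in{\uparrow}F$ have size $j$. Every left vertex contained in $C$ is adjacent to every right vertex containing $C$. So one of the following holds.

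* *All left vertices contained in $C$ lie in $X$.* By Lemmas 5 and 7, $C$ is the union of a member of $G'$ and a member of $H'$. Both lie in ${\uparrow}F$. Outside $W$ we have $g'=g$ and $h'=h$. So both sets lie in $X\cup(W\cap{\uparrow}F)$.
* *All right vertices containing $C$ lie in $Y$.* By Lemma 5 for $x^*$, the set $C$ is the intersection of two members of $V$. Both lie in $Y\cup\{[k]\}$.

It follows that
$$\frac z{2k}\le(|X|+y)^2+(|Y|+1)^2\le(\nu_j+y+1)^2.$$
Together with (6), this gives $\nu_j\ge\sqrt z/k$. By (5) and Proposition 9,
$$\big|\mathbb E[\chi(f)\mid F_I=F]\big|\le k^4e^{-\sqrt z/(kL)}.$$
Since $k^2L\eta^{1/4}\to0$, the total contribution of the nonempty families $F$ has absolute value at most
$$2^{2-R}\sum_{z=2^{\lfloor k/2\rfloor}}^{2^k}2^{5k\eta^{1/4}\sqrt z}\,k^4e^{-\sqrt z/(kL)}\le2^{2-R}\varepsilon_k.\qquad∎$$

## 6. Thin regions have short descriptions

Call a down-set $\mathcal D$ *thin for $x$* if $U\cap\mathcal D$ has at most $K$ members, all of them low. A *pattern* $(P,\xi)$ consists of a family $P$ of nonempty low sets and a vector $\xi\in\{0,1\}^P$. We say that $x$ *matches* the pattern if $x|_P=\xi$. This has probability $2^{-|P|}$.

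**Proposition 11.** There is a collection $\mathcal P$ of at most $2^{\eta2^{k/2}}$ patterns, not depending on $x$, with the following property. Whenever $\mathcal D$ is thin for $x$, there are a pattern $(P,\xi)\in\mathcal P$ matched by $x$ and a down-set $\mathcal D'\subseteq\mathcal D$ such that
$$\sigma(\mathcal D')\le|P|+2,\qquad \mu(\mathcal D\setminus\mathcal D')\le\tfrac1{100}\min\{\mu(\mathcal D),1-\mu(\mathcal D)\}+\eta.$$

*Proof.* Fix $x$ and a thin $\mathcal D$, and put $\theta=\min\{\mu(\mathcal D),1-\mu(\mathcal D)\}$. Choose $i_1,\dots,i_{2\ell}\in[k]$ independently and uniformly. Define decreasing down-sets
$$\mathcal D_t=\{B:B\cup\{i_1,\dots,i_t\}\in\mathcal D\}.$$
Call a set $A$ *heavy* if $i_t\in A$ for at least $\ell/2$ of the indices $t\le\ell$. Call $A\in U\cap\mathcal D$ *poor* if at most $\eta^{-2}2^{k/2}$ members of $\mathcal D_\ell$ contain it, and *rich* otherwise. We estimate three expectations.

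**(a) Loss of measure.** Let $M'=\{i_1,\dots,i_{2\ell}\}$, and let $\mu'$ be the law of $B\cup M'$ for an independent uniform set $B$. Then
$$2^k\mu'(\{C\})=\mathbb E\big[2^{|M'|}\mathbf 1_{M'\subseteq C}\big].$$
If $\big||C|-k/2\big|\le k^{0.6}$, this quantity lies between $(2(|C|-2\ell)/k)^{2\ell}$ and $(2|C|/k)^{2\ell}$. It is therefore $1+o(1)$, uniformly in $C$. By Hoeffding's inequality, the remaining sets $C$ have mass at most $e^{-k^{0.2}}$ under both $\mu$ and $\mu'$. Comparing the two measures on the smaller of $\mathcal D$ and its complement gives
$$\mathbb E\,\mu(\mathcal D\setminus\mathcal D_{2\ell})=\mu(\mathcal D)-\mu'(\mathcal D)\le o(1)\,\theta+o(\eta).$$

**(b) Heavy sets.** By Hoeffding's inequality, a low set is heavy with probability at most $e^{-\ell/200}$. So the expected number of heavy members of $U\cap\mathcal D$ is at most $Ke^{-\ell/200}=o(\eta^22^{k/2})$.

**(c) Sets above poor sets.** Condition on $i_1,\dots,i_t$, where $\ell\le t<2\ell$. Let $A$ be poor and put $\mathcal E=\{B\in\mathcal D_t:A\subseteq B\}$. Then $|\mathcal E|\le2^{0.51k}$.

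Count the choices of $(B,i)$ for which both $B$ and $B\cup\{i\}$ lie in $\mathcal E$. There are $|A||\mathcal E|$ with $i\in A$, and two more for each hypercube edge spanned by $\mathcal E$. By the edge-isoperimetric inequality, the total is at most $(0.45k+0.51k)|\mathcal E|$. So passing from $t$ to $t+1$ multiplies the expected size of $\mathcal E$ by at most $0.96$.

Summing over the poor sets, the members of $\mathcal D_{2\ell}$ that contain a poor set have expected measure at most
$$2^{-k}\cdot K\cdot\eta^{-2}2^{k/2}\cdot0.96^\ell=L^2\eta^{-2}\,0.96^\ell=o(\eta).$$

By Markov's inequality, we can fix $i_1,\dots,i_{2\ell}$ so that each of the three quantities is at most four times its bound. Let $\mathcal D'$ consist of the members of $\mathcal D_{2\ell}$ that contain no poor set. This is a down-set of the required measure, and every member of $U\cap\mathcal D'$ is rich.

*Covering the rich sets.* Sample $\lceil k\eta^22^{k/2}\rceil$ independent uniform subsets of $[k]$. For a given rich $A$, the probability that no sampled set both lies in $\mathcal D_\ell$ and contains $A$ is at most $e^{-k}$. As $2^ke^{-k}<1$, there is a family $\mathcal R\subseteq\mathcal D_\ell$ of size $O(k\eta^22^{k/2})$ such that every rich set is contained in a member of $\mathcal R$.

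Put $M=\{i_1,\dots,i_\ell\}$, and let $\mathcal C$ be the down-set generated by the sets $B\cup M$ with $B\in\mathcal R$. Then $U\cap\mathcal D'\subseteq\mathcal C\subseteq\mathcal D$, and $\mathcal C$ is closed under taking the union with $M$. Define
$$P=(U\cap\mathcal C)\setminus\{\varnothing\},\qquad\xi=x|_P.$$
This is a pattern matched by $x$, and $\sigma(\mathcal D')\le|P|+2$.

*Counting the patterns.* Record the following data:

* the sequence $i_1,\dots,i_\ell$;
* the family $\mathcal R$;
* the heavy members $A$ of $U\cap\mathcal C$, with the values $g(A)$ and $h(A)$.

This takes $O(k^2\eta^22^{k/2})$ bits, so there are at most $2^{\eta2^{k/2}}$ possible records. It remains to show that the record determines the pattern.

Suppose that two configurations, with pairs $(g,h)$ and $(\bar g,\bar h)$, give the same record. They then have the same $M$, the same $\mathcal C$ and the same heavy sets. The pair $(g-\bar g,h-\bar h)$ vanishes on all heavy members of $\mathcal C$.

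Suppose that $g-\bar g$ is nonzero at some $A_0\in\mathcal C$. By Lemma 5, the set $A_0\cup M\in\mathcal C$ is a union $A\cup A'$ with $(g-\bar g)(A)\ne0$ and $(h-\bar h)(A')\ne0$. Since $A\cup A'\supseteq M$, one of $A,A'$ is heavy. This is a contradiction.

So $g=\bar g$ on $\mathcal C$, and hence $h=\bar h$ on $\mathcal C$. These values determine $P$ and $\xi$. We take $\mathcal P$ to be the collection of all patterns obtained in this way. ∎

## 7. The remaining configurations

Let $\mathcal N=\bigcup_I\mathcal N_I$, and let $\mathcal N^*$ be the same event for $x^*$. The event $\mathcal N$ depends only on variables of low sets, and $\mathcal N^*$ only on variables of high sets. Let $\mathcal Z$ be the event that neither occurs.

**Proposition 12.** $\ \big|\mathbb E[\chi(f)\mathbf 1_{\mathcal Z}]\big|\le2^{-2R}+2^{-R-\eta2^{k/2}}$.

*Proof.* Let $\mathcal O$ be the $\sigma$-algebra generated by the variables of the low and high sets. Then $\mathcal Z\in\mathcal O$.

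Let $\widetilde U$ consist of the low members of $U$, together with the sets that are minimal among the middle members of $U$. We claim that $\widetilde U$ is $\mathcal O$-measurable. For middle $B$, put
$$w(B)=\sum_{A\subseteq B,\ A\text{ low}}g(A).$$
If no proper middle subset of $B$ lies in $U$, then $u(B)=w(B)$ by (1). By induction, the minimal middle sets with $u\ne0$ are exactly the minimal middle sets with $w\ne0$. Since $w$ depends only on variables of low sets, the claim follows.

Dually, let $\widetilde V$ consist of the high members of $V$ and the maximal middle members of $V$. Let $\Gamma$ be the bipartite graph joining $A\in\widetilde U$ to $B\in\widetilde V$ when $A\subseteq B$. Let $\nu$ be its matching number. Both $\Gamma$ and $\nu$ are $\mathcal O$-measurable.

**Case 1: $\nu>K$.** We apply Section 4 with $W=\{\varnothing\}$. Every edge of $\Gamma$ that avoids $\varnothing$ and $[k]$ is an edge of $\Gamma_j$ for some middle level $j$.

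Let $\mathcal M_j\in\mathcal O$ be the event that $\Gamma$ has a matching of at least $(K-2)/k$ edges $(A,B)$ with $0<|A|\le j\le|B|<k$. If $\nu>K$, then $\mathcal M_j$ occurs for some middle $j$. On $\mathcal M_j$ we have $\nu_j\ge(K-2)/k$.

For middle $j$, inequality (5) gives $|\mathbb E[\chi(f)\mid\mathcal O]|\le\mathbb E[\gamma^{\kappa_j}\mid\mathcal O]$. Hence, by Proposition 9,
$$\big|\mathbb E[\chi(f)\mathbf 1_{\mathcal Z}\mathbf 1_{\nu>K}]\big|\le\sum_{j\text{ middle}}\mathbb E[\gamma^{\kappa_j}\mathbf 1_{\mathcal M_j}]\le k^5e^{-(K-2)/(kL)}\le2^{-2R}.$$

**Case 2: $\nu\le K$.** Let $\mathcal A$ be the event that $x$ matches some $(P_1,\xi_1)\in\mathcal P$ and $x^*$ matches some $(P_2,\xi_2)\in\mathcal P$ with
$$|P_1|+|P_2|\ge R+3\eta2^{k/2}.$$
The two patterns constrain disjoint sets of variables. Therefore
$$\mathbb P(\mathcal A)\le|\mathcal P|^2\,2^{-R-3\eta2^{k/2}}\le2^{-R-\eta2^{k/2}}.$$
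It suffices to show that if $\nu\le K$ and $\mathcal A$ fails, then $\mathcal N$ or $\mathcal N^*$ occurs.

By König's theorem, $\Gamma$ has a vertex cover $X\subseteq\widetilde U$, $Y\subseteq\widetilde V$ with $|X|+|Y|\le K$. Define two down-sets.

* $\mathcal D_1$ consists of the sets $C$ such that every member of $U$ contained in $C$ is a low member of $X$.
* $\mathcal D_2$ consists of the sets $[k]\setminus C$ such that every member of $V$ containing $C$ is a high member of $Y$.

Then $\mathcal D_1$ is thin for $x$, and $\mathcal D_2$ is thin for $x^*$.

Let $C$ be a middle set. Either all members of $\widetilde U$ contained in $C$ lie in $X$, or all members of $\widetilde V$ containing $C$ lie in $Y$. In the first case $C\in\mathcal D_1$, unless $C$ contains a middle member of $X$. In the second case $[k]\setminus C\in\mathcal D_2$, unless $C$ is contained in a middle member of $Y$. The number of exceptional middle sets is at most
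$$K\sum_{i\le0.1k}\binom ki\le K\,2^{0.47k}=L^2\,2^{0.97k}.$$
The sets that are not middle have measure $e^{-\Omega(k)}$. Hence
$$\mu(\mathcal D_1)+\mu(\mathcal D_2)\ge1-\eta.$$

By duality we may assume that $\mu(\mathcal D_1)\ge\mu(\mathcal D_2)$. Put $\tau=1-\mu(\mathcal D_1)$. Then $\tau\le0.51$ and $\mu(\mathcal D_2)\ge\tau-\eta$. Proposition 11 gives down-sets $\mathcal D_1',\mathcal D_2'$ with
$$\mu(\mathcal D_1')\ge1-1.01\tau-\eta,\qquad\mu(\mathcal D_2')\ge0.99\tau-2\eta.$$
Write $\sigma^*$ for the function $\sigma$ of $x^*$. Since $\mathcal A$ fails,
$$\sigma(\mathcal D_1')+\sigma^*(\mathcal D_2')\le R+3\eta2^{k/2}+4\le(1+2\eta)R.\tag{7}$$

Suppose that $\tau\ge100\eta$. Apply Lemma 6 to $\mathcal D_1'$ and inequality (3) to $\mathcal D_2'$. Using $\sqrt\tau\ge1.4\tau$, we find that the left side of (7) is at least
$$R\big(1-1.02\tau+0.94\sqrt{0.97\tau}\big)\ge R(1+0.26\tau)\ge(1+26\eta)R.$$
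This contradicts (7).

So $\tau<100\eta$. Then $\mu(\mathcal D_1')\ge1-102\eta$, and $\sigma(\mathcal D_1')\le(1+2\eta)R$ by (7). Lemma 8 gives a balanced $I$ with $\mu({\uparrow}F_I)=O(k\eta)$, which is at most $\sqrt\eta$. Thus $\mathcal N_I$ occurs. ∎

*Proof of Theorem 4.* By Proposition 10, the disjointness of the events $\mathcal N_I$, and duality,
$$\mathbb E[\chi(f)\mathbf 1_{\mathcal N}]=\mathbb E[\chi(f)\mathbf 1_{\mathcal N^*}]=\delta_k(1+O(\varepsilon_k)).$$
The events $\mathcal N$ and $\mathcal N^*$ are independent, so $\mathbb P(\mathcal N\cap\mathcal N^*)\le4^k2^{-1.8R}$. This bound and the bound in Proposition 12 are both $O(\delta_k\varepsilon_k)$. Since
$$1=\mathbf 1_{\mathcal N}+\mathbf 1_{\mathcal N^*}-\mathbf 1_{\mathcal N\cap\mathcal N^*}+\mathbf 1_{\mathcal Z},$$
we obtain $\mathbb E\chi(f)=2\delta_k(1+O(\varepsilon_k))$. This proves Theorem 4, and with it Theorems 1 and 3 and Corollary 2. ∎
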